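# Sharp linear-fractional approximation of Markov branching processes, and all limit laws of the termination time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagitov derived an implicit equation for the generating function of a Markov branching process whose reproduction law has a second fixed point with finite derivative. We give an equation of the same shape for every reproduction law, and solve it explicitly up to an error that is uniform in time. We determine the exact order of this error, with absolute constants, and show that no linear-fractional function does better by more than an absolute factor. No assumption is made on moments, extendability, criticality or explosion. We also find all limit laws of the termination time, with a necessary and sufficient condition for convergence.

## 1. Setting and previous results

Let $f(x)=\sum_{k\ge0}p_kx^k$, where $p_k\ge0$, $f(1)=1-\epsilon\le1$ and $p_1\ne1$. The process $Z_t$ starts from one particle. Each particle lives for an exponential time of mean one. It is then replaced by $k$ particles with probability $p_k$, or kills the whole process with probability $\epsilon$. The *termination time* $\zeta\le\infty$ is the time of killing or explosion. Put
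$$F_t(s)=\mathrm E(s^{Z_t};\,t<\zeta).$$
Let $q$ be the smallest non-negative root of $f(x)=x$, and let $\alpha=1-f'(q)$.

We write $f[x_1,\dots,x_n]$ for divided differences. These are the *tail generating functions* of [9], and they are non-negative at non-negative arguments.

Call $s\ge0$, $s\neq q$, **admissible** if

- either $s<q$, or $s>q$ and $f(s)\le s$; and
- $\int_s^{(q+s)/2}dx/(f(x)-x)<\infty$.

The second condition is automatic unless $f(s)=s$. If only the first holds, then $F_t(s)\equiv s$. Every $s\in[0,1)\setminus\{q\}$ is admissible. If $f(r)=r>q$, so is every $s\in[0,r)\setminus\{q\}$. For admissible $s$,
$$t=\int_s^{F_t(s)}\frac{dx}{f(x)-x}.\tag{1}$$
For $s<1$ this is the integrated backward equation [9, §2]. For $s=1$ it follows by monotone convergence. For $s>1$, apply the case $s=1$ to the reproduction law $f(sx)/s$, whose process has generating function $F_t(sx)/s$.

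**The known equation.** Suppose that $f$ is *extendable*, meaning that $f(r)=r$ for some $r>q$, and that $f'(r)<\infty$. The main theorem of Sagitov [9] states that
$$\frac{F_t(s)-q}{s-q}=e^{-\alpha t}\Big(\frac{r-F_t(s)}{r-s}\Big)^{\gamma}\exp\int_s^{F_t(s)}\psi_{q,r}(x)\,dx,\tag{2}$$
where $\gamma=\alpha/(f'(r)-1)$ and $\psi_{q,r}$ is built from tail generating functions. A separate equation in [9] covers critical laws with $f'''(1)<\infty$. Both equations are implicit.

**Termination times.** Sagitov applies (2) to extendable laws $f_\epsilon$ that converge on $[0,s_0]$ for some $s_0>1$, which is an exponential moment assumption. He obtains exponential, truncated logistic and logistic limits, and a further family in the nearly supercritical case. The birth–death case goes back to Karlin and Tavaré [8].

In discrete time, Sagitov and Serra [11] obtain the truncated logistic limit when the squared offspring numbers are uniformly integrable. Sagitov and Minuesa [10] treat nearly supercritical laws $r_n\hat f(s/r_n)$ and some parametric families, including cases with infinite mean. Harris, Johnston and Pardo [6] find the tail behaviour of the explosion time for a fixed regularly varying law.

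**Linear-fractional comparison.** Bounding a generating function by linear-fractional ones is a classical method; see Agresti [1], Hwang and Wang [7] and, recently, Bürger [4].

I know of no earlier result that determines the order of the best linear-fractional approximation for all reproduction laws, or that classifies the limit laws of $\zeta$. The model for the form of Theorem 1(b) is the reverse Berry–Esseen inequality of Hall and Barbour [5].

## 2. Results

Fix an admissible $s$. We study the left side of (2):
$$S(t)=\frac{F_t(s)-q}{s-q}\quad(t\ge0),\qquad S(t)=1\quad(t<0).$$
This is a survival function. For $s=1$ it equals $\mathrm P(\zeta>t\mid\zeta<\infty)$. For $s=0$ it is the corresponding function for the extinction time.

For $a\ge0$ and $b>0$ put
$$L_{a,b}(t)=\Big(1+b\,\frac{e^{at}-1}{a}\Big)^{-1}\quad(t\ge0),\qquad L_{a,b}(t)=1\quad(t<0),$$
reading $(e^{at}-1)/a$ as $t$ when $a=0$. Let $\mathcal L$ be the family of all translates $L_{a,b}(\cdot-t_0)$, $t_0\in\mathbb R$. If $f$ has degree at most two, then $S\in\mathcal L$.

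With $m=(q+s)/2$, define
$$\lambda(x)=1-f[q,m]-(x-m)f[q,m,m],\qquad \chi(x)=\frac{(x-m)^2f[q,m,m,x]}{\lambda(x)\,(f(x)-x)},$$
$$a=\lambda(q)=1+f'(m)-2f[q,m],\qquad b=\lambda(s)=1-f'(m),$$
and
$$D=D(f,s)=\frac1{(s-q)^4}\int_q^s\frac{(x-q)^3(s-x)^3f'''(x)}{x-f(x)}\,dx .$$
The number $D$ is non-negative, and Lemma 5 shows that it is bounded by an absolute constant. It vanishes exactly when $f$ has degree at most two. Write $\|\cdot\|$ for the supremum over $t\in\mathbb R$.

**Theorem 1.** *There is an absolute constant $c>0$ such that the following holds for every $f$ and every admissible $s$.*

*(a) We have $a\ge0$, $b>0$, and $S(t)=L_{a,b}\big(t-\int_s^{F_t(s)}\chi\big)$ for $t\ge0$. Consequently*
$$\frac{F_t(s)-q}{s-q}=e^{-at}\,\frac{\lambda(F_t(s))}{\lambda(s)}\,\exp\Big\{a\int_s^{F_t(s)}\chi(x)\,dx\Big\}.\tag{3}$$

*(b) Replace the unknown upper limit by $m$, and put $L^*(t)=L_{a,b}\big(t-\int_s^m\chi\big)$. Then*
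$$c\,D\ \le\ \inf_{L\in\mathcal L}\|S-L\|\ \le\ \|S-L^*\|\ \le\ 192\,D .$$

*(c) For every $L\in\mathcal L$, the total variation distance $\frac12\int|S'-L'|$ lies between $\|S-L\|$ and $4\|S-L\|$.*

Part (a) is elementary. Like (2), it is a rearrangement of (1), but it needs no second fixed point. The substance is in (b) and (c), which give an explicit solution with an error of exactly known order. These parts are new even under the hypotheses of (2).

When $D$ is not small, Theorem 1 shows that no linear-fractional approximation is accurate. For termination times, the next theorem describes all the shapes that can then arise.

For $q<1$, define a probability law $\nu=\nu(f)$ on the compact space $\{2,3,\dots,\infty\}$ by
$$\nu_k=\frac{(1-q)^{k-1}f^{(k)}(q)}{\alpha\,k!}\quad(2\le k<\infty),\qquad \nu_\infty=\frac{\epsilon}{\alpha(1-q)}.$$
Here $f^{(k)}$ is the ordinary derivative. This is the classical Harris–Sevastyanov transform [2, §I.12], with one-child events removed and the defect placed at $\infty$.

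For any law $\nu$ on this space put
$$H_\nu(w)=w-\sum_{2\le k<\infty}\nu_kw^k,\qquad Q_\nu(w)=\int_w^{1/2}\frac{dy}{H_\nu(y)}.$$
Let $\Lambda_\nu$ be the law of $Q_\nu(U)$, with $U$ uniform on $(0,1)$. If $\nu_2=\theta$ and $\nu_\infty=1-\theta$, write it as $\Lambda^\theta$. Up to translation, $\Lambda^\theta$ is exponential for $\theta=0$, truncated logistic for $0<\theta<1$, and logistic for $\theta=1$.

**Theorem 2.** *Let $f_n$ be any reproduction laws with $\mathrm P(\zeta_n<\infty)>0$. Let $T_n$ be $\zeta_n$ conditioned to be finite, let $\mu_n$ be its median, and put $\nu^n=\nu(f_n)$.*

*(a) There exist $c_n>0$ and $d_n$ such that $c_n(T_n-d_n)$ has a non-degenerate weak limit if and only if $\nu^n$ converges weakly on $\{2,\dots,\infty\}$. If $\nu^n\to\nu$, then $\alpha_n(T_n-\mu_n)\to\Lambda_\nu$ in total variation, and all moments converge.*

*(b) Different $\nu$ give laws $\Lambda_\nu$ of different types. Each occurs as a limit with $0<\epsilon_n\to0$.*

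*(c) If $\liminf q_n>0$, then $\alpha_n(T_n-\mu_n)\to\Lambda^\theta$ if and only if*
$$\frac{(1-q_n)f_n''(q_n)}{2\alpha_n}\to\theta\qquad\text{and}\qquad\frac{(1-q_n)^2f_n'''(q_n)}{\alpha_n}\to0.$$

The following consequences can be compared directly with [9]. The constants in $\asymp$ may depend on the given law or sequence.

**Corollary 3.** *Let $f(1)=1$. In (i)–(iii), let $\epsilon_n>0$ and let $f_n\to f$ pointwise on $[0,1]$.*

*(i) If $1<f'(1)\le\infty$, then $\alpha_n(T_n-\mu_n)\to\Lambda_{\nu(f)}$.*

*(ii) If $f_n'(1)\to f'(1)<1$, then $\alpha_n(T_n-\mu_n)\to\Lambda^0$.*

*(iii) Suppose that $f_n\to f<\infty$ on $[0,s_0]$ with $s_0>1$, that $f'(1)\le1$, and that $f'''(1)>0$. Then the total variation distance from the law of $T_n$ to $\mathcal L$ is $\asymp(1-q_n)^2/\alpha_n$. This is $\asymp\epsilon_n^2$ if $f'(1)<1$. It is $\asymp\sqrt{\epsilon_n}$ if $f'(1)=1$ and $f_n$ has a fixed point $r_n$ with $r_n-1\asymp1-q_n$.*

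*(iv) Let $f'(1)=1$ and $f_\epsilon=(1-\epsilon)f$. Then $T_\epsilon$ has a non-degenerate limit under some affine normalisation as $\epsilon\downarrow0$ if and only if $g(u)=f(1-u)-(1-u)$ is regularly varying at $0$. Its index $\rho$ then lies in $[1,2]$, and the distribution function of $\epsilon T_\epsilon/(1-q_\epsilon)$ tends to the solution of $V'=1-V^\rho$, $V(0)=0$.*

*(v) If $f'(1)=1$ and $f''(1)<\infty$, then, uniformly in $0<u\le1$,*
$$\inf_{L\in\mathcal L}\|S-L\|\asymp\sum_{k\ge3}p_k\min(k^3u,\,k/u)\qquad\text{for }s=1-u.$$

## 3. Normal form and proof of Theorem 1(a)

For $0<w<1$ put $x=q+(s-q)w$ and
$$h(w)=1-f[q,x],\qquad H(w)=wh(w)=\frac{x-f(x)}{s-q}.$$
Convexity and monotonicity of $f$ give $0<h\le1$. Moreover,
$$h''=-2(s-q)^2f[q,x,x,x]\le0,\qquad H'''=-(s-q)^2f'''(x)\le0 .$$
In these coordinates, (1) and the definition of $D$ become
$$t=\int_{S(t)}^1\frac{dw}{H(w)},\qquad D=\int_0^1w^3(1-w)^3\,\frac{|H'''(w)|}{H(w)}\,dw.\tag{4}$$
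Thus $S$ maps $(0,\infty)$ decreasingly onto $(0,1)$, and $S'=-H(S)$ there.

Similarly, for any $a\ge0$ and $b>0$, the function $L=L_{a,b}$ satisfies $L'=-H_0(L)$ on $(0,\infty)$, where
$$H_0(w)=w\ell(w),\qquad \ell(w)=a(1-w)+bw.$$
We associate with $\ell$ the weight
$$\omega(w)=\frac{w^3(1-w)^3}{H_0(w)}=\frac{w^2(1-w)^3}{\ell(w)}.$$
We shall often use that, for a positive concave function $k$ on $(0,1)$,
$$k(w)/w\ \text{ is non-increasing},\qquad k(w)/(1-w)\ \text{ is non-decreasing}.\tag{5}$$

Now take $a,b$ as in Theorem 1. Then $\ell(w)=\lambda(x)$ is the tangent to $h$ at $1/2$, and Newton's interpolation formula gives
$$\ell(w)-h(w)=(x-m)^2f[q,m,m,x]\ge0 .$$
Hence $a,b\ge0$. Also $\int_{1/2}^1 1/H_0\le\int_{1/2}^11/H<\infty$, which forces $b>0$. By (4),
$$\int_{S(t)}^1\frac{dw}{H_0}=t-\int_{S(t)}^1\frac{\ell-h}{\ell H}\,dw=t-\int_s^{F_t(s)}\chi(x)\,dx .$$
This is the first assertion of (a). Equation (3) follows from the identity $L_{a,b}(t)=e^{-at}\ell(L_{a,b}(t))/b$ for $t\ge0$. ∎

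In particular, $S$ and $L^*$ take the value $1/2$ at the same time. Also $\int_s^m\chi\ge0$, so $L^*=S=1$ on $(-\infty,0]$.

## 4. The upper bound in Theorem 1(b)

In this section $\ell$ is the tangent above. Put
$$R=H_0-H,\qquad \kappa=R/H_0=1-h/\ell\in[0,1).$$
Then $R(0+)=R(1/2)=R'(1/2)=0$ and $R'''=|H'''|$.

For $z\ge0$, the set $\{\kappa\le z\}=\{(1-z)\ell-h\le0\}$ is an interval containing $1/2$, because $h$ is concave. So $\kappa$ is non-decreasing as one moves away from $1/2$ in either direction.

Below, $\int_{[y,w]}$ denotes the unoriented integral over the interval with endpoints $y$ and $w$.

**Lemma 4.** *For $0<w<1$, we have $H_0(w)\int_{[1/2,w]}R/H_0^2\le24D$.*

*Proof.* Taylor's formula at $1/2$ reads
$$R(x)=\tfrac18R''(\tfrac12)(1-2x)^2+\tfrac12\int_{1/2}^x(x-y)^2R'''(y)\,dy .$$
Letting $x\downarrow0$ and using monotone convergence, we get $\frac18R''(\frac12)=\frac12\int_0^{1/2}y^2R'''(y)\,dy$. Hence $R(x)=\int_0^1G(x,y)R'''(y)\,dy$, where
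$$G(x,y)=\begin{cases}\frac12(x-y)_+^2,&y\ge\frac12,\\[2pt] \frac12y^2(1-2x)^2-\frac12(y-x)_+^2,&y<\frac12.\end{cases}$$
This kernel is at most
$$\bar G(x,y)=\begin{cases}\frac12(1-y)^2\,1_{\{x>y\}},&y\ge\frac12,\\[2pt] xy\,1_{\{x<y\}}+\frac12y^2\,1_{\{x\ge y\}},&y<\frac12.\end{cases}$$
Since $H\le H_0$, we have $\int_0^1\omega R'''\le D$. By Tonelli's theorem it therefore suffices to show that
$$K(w,y):=H_0(w)\int_{[1/2,w]}\frac{\bar G(x,y)}{H_0(x)^2}\,dx\le24\,\omega(y).$$

We use two facts. By (5), $\ell(z)\le2\ell(x)$ whenever $x$ lies between $1/2$ and $z$. Since $\ell$ is affine, $\int_y^w\ell^{-2}=(w-y)/(\ell(y)\ell(w))$. In particular,
$$H_0(w)\int_y^wH_0^{-2}\le\frac{4(w-y)}{\ell(y)}\qquad(\tfrac12\le y\le w).\tag{6}$$

*Case $y\ge1/2$.* Here $K=0$ unless $w>y$. In that case (6) gives $K\le2(1-y)^3/\ell(y)\le8\omega(y)$.

*Case $y<1/2\le w$.* By (6), $K\le y^2/\ell(1/2)\le2y^2/\ell(y)$.

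*Case $y,w<1/2$.* For $\max(w,y)\le x\le1/2$ we have $\ell(w)\ell(y)\le4\ell(x)^2$. This range contributes at most
$$\frac{2y^2}{\ell(y)}\,w\int_w^\infty\frac{dx}{x^2}=\frac{2y^2}{\ell(y)} .$$
The range $w\le x<y$, if non-empty, contributes at most $y\,\ell(w)\int_w^y\ell^{-2}\le y^2/\ell(y)$.

In the last two cases $K\le3y^2/\ell(y)\le24\omega(y)$, as required. ∎

Now fix $t>0$, and put $w=S(t)$, $w_0=L^*(t)$ and $w_1=(w+w_0)/2$. Since $S$ and $L^*$ equal $1/2$ at the same time,
$$\int_{[1/2,w_0]}\frac1{H_0}\le\int_{[1/2,w]}\frac1H,$$
with equality unless $w_0=1$. As $H\le H_0$, the point $w$ lies between $1/2$ and $w_0$.

Let $I=\int_{[w,w_1]}1/H_0$. The last display and the monotonicity of $\kappa$ give
$$I\le\int_{[1/2,w]}\Big(\frac1H-\frac1{H_0}\Big)\le\frac1{1-\kappa(w)}\int_{[1/2,w]}\frac{\kappa}{H_0},\qquad\quad \kappa(w)I\le\int_{[w,w_1]}\frac\kappa{H_0}.$$
Multiply the first inequality by $1-\kappa(w)$ and add the second. Lemma 4 yields
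$$I\le\int_{[1/2,w_1]}\frac{\kappa}{H_0}\le\frac{24D}{H_0(w_1)} .$$
We have $w\le2w_1$ and $1-w\le2(1-w_1)$. So (5) gives $H_0\le4H_0(w_1)$ between $w$ and $w_1$, and hence $I\ge|w-w_0|/(8H_0(w_1))$. Therefore $|w-w_0|\le192D$. ∎

## 5. The lower bound in Theorem 1(b)

Now let $L\in\mathcal L$ be arbitrary, with associated functions $\ell$, $H_0$ and $\omega$. Put $\eta=\|S-L\|$. We must prove $D\le C\eta$. In this section $C$ and the constants in $O(\cdot)$ are absolute. If $\eta=0$, then $H=H_0$ and $D=0$, so assume $\eta>0$.

Write $v=v(w)=\min(w,1-w)$ and $I_w=[w-v/2,\,w+v/2]$. By (5), on $I_w$ each of $h$, $\ell$ and $v$ lies between $1/2$ and $3/2$ times its value at $w$. So $H$ and $H_0$ vary by at most an absolute factor on $I_w$. Also
$$|\ell'|\le\ell/v,\qquad|H_0'|\le2H_0/v,\qquad|H_0''|\le2H_0/v^2.\tag{7}$$

We first bound the part of $D$ coming from the endpoints.

**Lemma 5.** *For $0<\delta\le1/2$, we have $\int_{\{v\le\delta\}}v^3|H'''|/H\le C\delta$. In particular $D\le C$.*

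*Proof.* Fix $w$. Take a smooth $\varphi\ge0$, supported in $I_w$ and equal to $1$ on $I'_w=[w-v/4,\,w+v/4]$, with $|\varphi'''|\le Cv^{-3}$. Since $H'''\le0$, three integrations by parts give
$$\int_{I'_w}|H'''|\le-\int\varphi H'''=\int\varphi'''H\le CH(w)/v^2 .$$
So the integral of $v^3|H'''|/H$ over $I'_w$ is at most $Cv(w)$. The intervals $I'_w$ with $v(w)=\delta(3/4)^j$, $j\ge0$, cover $\{v\le\delta\}$. Summing over them proves the lemma. ∎

Define $\xi(w)=L(S^{-1}(w))-w$, so that $|\xi|\le\eta$. Where $v>\eta$ we have $0<w+\xi<1$, and the chain rule gives the exact identity
$$H\,(1+\xi')=H_0(w+\xi)=H_0+\xi H_0'+\tfrac12\xi^2H_0''.\tag{8}$$
By (7), the right side equals $H_0\,(1+O(\eta/v))$.

**Lemma 6.** *There is an absolute constant $A\ge32$ such that on $\{v\ge A\eta\}$ we have $H\ge H_0/2$ and*
$$H_0-H=H_0\xi'-H_0'\xi+O(H_0\eta^2/v^2).\tag{9}$$

*Proof.* Fix $w$ with $v\ge32\eta$, and consider the intervals
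$$[w-\tfrac v2,\,w-\tfrac{3v}8],\qquad[w-\tfrac v4,\,w-\tfrac v8],\qquad[w+\tfrac v8,\,w+\tfrac v4].$$
By the mean value theorem they contain points $x_1,x_2,x_3$, respectively, with $|\xi'(x_i)|\le16\eta/v\le1/2$. By (8), the concave function $k=h-\ell$ satisfies $|k(x_i)|\le C\ell(w)\eta/v$. Concavity gives
$$\min\{k(x_2),k(x_3)\}\le k(w)\le k(x_2)+\frac{w-x_2}{x_2-x_1}\big(k(x_2)-k(x_1)\big),$$
and the fraction is at most $2$. Hence $|H/H_0-1|\le C_1\eta/v$ at $w$, with $C_1$ absolute.

Take $A=\max(32,2C_1)$. On $\{v\ge A\eta\}$ we get $H\ge H_0/2$, and then (8) gives $\xi'=O(\eta/v)$. Finally, (8) can be rewritten as
$$H_0-H=H_0\xi'-H_0'\xi+(H-H_0)\xi'-\tfrac12\xi^2H_0'',$$
which proves (9). ∎

Estimating each dyadic range of $v$ separately would give only $D\le C\eta\log(2/\eta)$. The following cancellation removes the logarithm.

**Lemma 7.** *We have $\int_0^1|H_0\omega''''+2H_0'\omega'''|\le C$.*

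*Proof.* The integrand is unchanged when $\ell$ is multiplied by a positive constant. If $\ell$ has no zero in $[-1,2]$, normalise $\ell(1/2)=1$. Then $|\ell'|\le2/3$ and $2/3\le\ell\le4/3$ on $[0,1]$, so the integrand is bounded.

Otherwise normalise $\ell(w)=|w-z|$, where $z=-B$ or $z=1+B$, and $0\le B\le1$. With $P(w)=w^2(1-w)^3$ we have
$$\omega(w)=\pm P[w,z]+P(z)/\ell(w).$$
The first term is a polynomial with bounded coefficients, and it contributes $O(1)$. The second vanishes if $B=0$. For $B>0$ it contributes at most $C|P(z)|\int_0^1(w+\ell)\ell^{-4}\,dw$.

If $z=-B$, then $w\le\ell$ and $|P(z)|\le8B^2$, giving the bound $CB^2\int_B^\infty y^{-3}dy\le C$. If $z=1+B$, then $|P(z)|\le4B^3$, giving the bound $CB^3\int_B^\infty y^{-4}dy\le C$. ∎

**Completion of the proof.** Put $\delta=A\eta$. If $\delta\ge1/4$, Lemma 5 already gives $D\le C\eta$.

Otherwise choose a smooth $\varphi:(0,1)\to[0,1]$ that vanishes on $\{v\le\delta\}$, equals $1$ on $\{v\ge2\delta\}$, and has $|\varphi^{(j)}|\le C\delta^{-j}$ for $j\le4$. Put $\Omega=\varphi\omega$. Leibniz's rule and (7) give
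$$|\Omega^{(j)}|\le Cv^{3-j}/H_0\qquad(0\le j\le4).\tag{10}$$
Now $|H'''|=(H_0-H)'''$. Integrate by parts three times, insert (9), and integrate by parts once more:
$$\begin{aligned}\int\Omega|H'''|&=-\int\Omega'''\,(H_0-H)\\&=-\int\Omega'''\,(H_0\xi'-H_0'\xi)+O\Big(\eta^2\int_{\{v\ge\delta\}}v^{-2}\Big)\\&=\int\xi\,\big(H_0\Omega''''+2H_0'\Omega'''\big)+O(\eta).\end{aligned}$$
On $\{\delta\le v\le2\delta\}$, a set of measure $2\delta$, the last bracket is $O(1/\delta)$ by (7) and (10). On $\{v\ge2\delta\}$, Lemma 7 bounds the integral of its absolute value. Since $|\xi|\le\eta$, we conclude that $\int\Omega|H'''|\le C\eta$.

Finally, Lemma 5 and the bound $H\ge H_0/2$ give
$$D\le\int_{\{v\le2\delta\}}\frac{v^3|H'''|}H+2\int\Omega|H'''|\le C\eta.\qquad∎$$

## 6. Proof of Theorem 1(c)

Total variation distance always dominates $\|S-L\|$, so only the upper bound needs proof. We count sign changes of the difference of the densities, using the classical link between the Schwarzian derivative and second-order linear equations.

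Let $L=L_{a,b}(\cdot-t_0)$ and $t_1=\max(0,t_0)$. On $(t_1,\infty)$ the densities are $\pi=H(S)$ and $\pi_0=H_0(L)$. Put $u=\pi^{-1/2}$ and $u_0=\pi_0^{-1/2}$. Then $u'=\frac12H'(S)u$, and a second differentiation gives
$$u''=\tfrac14\Delta(S)\,u,\qquad u_0''=\tfrac14a^2u_0,\qquad\text{where }\Delta=(H')^2-2HH''.$$
Since $\Delta'=-2HH'''\ge0$, the function $\Delta(S(t))$ is non-increasing in $t$.

The Wronskian $W=u'u_0-uu_0'$ satisfies $W'=\frac14(\Delta(S)-a^2)uu_0$. So $W$ is first non-decreasing and then non-increasing, where either phase may be absent. As $(u/u_0)'=W/u_0^2$, the half-line $(t_1,\infty)$ splits into at most three intervals on which $u/u_0$ is monotone. It therefore splits into at most four intervals on which $\pi-\pi_0$ does not change sign.

On $(-\infty,t_1)$ one of the two densities vanishes. Hence at most four points divide $\mathbb R$ into intervals on which $S-L$ is monotone. Since $S-L$ vanishes at $\pm\infty$, we get $\int|S'-L'|\le8\|S-L\|$. This completes the proof of Theorem 1. ∎

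## 7. Proofs of Theorem 2 and Corollary 3

Let $q<1$, so that $\alpha>0$, and define $H$ as in Section 3 with $s=1$. The Taylor series of $f$ at $q$ has non-negative coefficients and represents $f$ on $[q,1]$. It gives $H=\alpha H_{\nu(f)}$. Since $H(1)=\epsilon/(1-q)$, the law $\nu(f)$ has total mass one. For every law $\nu$,
$$w(1-w)\le H_\nu(w)\le w.\tag{11}$$

The condition $\mathrm P(\zeta<\infty)>0$ says exactly that $s=1$ is admissible. The conditioned time $T$ is then distributed as $S^{-1}(U)$. By (4), $\alpha(T-\mu)$ has exactly the law $\Lambda_{\nu(f)}$.

### Proof of Theorem 2

*Sufficiency in (a).* Let $\nu^n\to\nu$ weakly, that is, $\nu^n_k\to\nu_k$ for each finite $k$. Then $H_{\nu^n}\to H_\nu$ locally uniformly on $[0,1)$, together with all derivatives. Hence $Q_{\nu^n}\to Q_\nu$ pointwise. By (11), $|Q_{\nu^n}(w)|\le|\log(w/(1-w))|$. This gives weak convergence and convergence of all moments.

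Let $\bar S_n$ and $\bar S$ be the survival functions of $\Lambda_{\nu^n}$ and $\Lambda_\nu$, with densities $\pi_n$ and $\pi$. Wherever $0<\bar S(t)<1$,
$$\pi_n(t)=H_{\nu^n}(\bar S_n(t))\to H_\nu(\bar S(t))=\pi(t),$$
the first equality holding for large $n$. By dominated convergence $\int(\pi-\pi_n)_+\to0$, which is convergence in total variation.

*Part (b).* If $\Lambda_\nu$ and $\Lambda_{\tilde\nu}$ have the same type, then $Q_\nu=c'Q_{\tilde\nu}+d'$ with $c'>0$. Differentiating gives $H_{\tilde\nu}=c'H_\nu$. Both functions have derivative $1$ at $0$, so $c'=1$ and $\nu=\tilde\nu$.

To realise a given $\nu$, take
$$f_n(x)=\Big(1-\frac1n\Big)\Big(\sum_{k<\infty}\nu_kx^k+\nu_\infty x^n\Big),\qquad n\ge2.$$
Then $q_n=0$, $\alpha_n=1$ and $\nu^n\to\nu$.

*Necessity in (a).* Suppose $c_n(T_n-d_n)$ converges to a non-degenerate $Y$. Let $\nu$ be a subsequential limit of $\nu^n$. By sufficiency and the convergence of types theorem, $\Lambda_\nu$ has the type of $Y$. By (b) there is only one such $\nu$. The space of laws on $\{2,\dots,\infty\}$ is compact, so $\nu^n$ converges.

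*Part (c).* The two conditions say that $\nu^n_2\to\theta$ and $\nu_3^n\to0$. They are necessary by (a) and (b).

Conversely, assume them, and pass to any subsequence along which $\nu^n\to\nu$ and $q_n$ has a positive limit. Put $m_n=(1+q_n)/2$. Since $f_n'''$ has non-negative coefficients, the Cauchy–Schwarz inequality gives $f_n'''(\sqrt{q_nm_n})^2\le f_n'''(q_n)f_n'''(m_n)$. Equivalently,
$$H_{\nu^n}'''(w_n)^2\le6\nu_3^n\,|H_{\nu^n}'''(\tfrac12)|,\qquad w_n=\frac{\sqrt{q_n}}{2(\sqrt{q_n}+\sqrt{m_n})}.$$
The points $w_n$ tend to some $w_*\in(0,1/4]$, so $H_\nu'''(w_*)=0$. This forces $\nu_k=0$ for $3\le k<\infty$. Thus every subsequential limit has $\nu_2=\theta$ and $\nu_\infty=1-\theta$. ∎

### Proof of Corollary 3

In (i)–(iii), Vitali's theorem gives locally uniform convergence of all derivatives on $[0,1)$, and on $[0,s_0)$ in (iii). Also $q_n\to q$, because $f(x)-x$ is positive on $[0,q)$ and negative on $(q,1)$, and likewise for each $f_n$.

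*(i)* Here $q<1$ and $\alpha>0$. So $\nu^n_k\to\nu_k(f)$ for each finite $k$, and Theorem 2 applies.

*(ii)* Here $q_n\to1$. For fixed $x<1$ and large $n$,
$$f_n'(x)\le f_n'(q_n)\le f_n[q_n,1]\le f_n'(1).$$
So both middle terms tend to $f'(1)$, and $\nu^n_\infty=(1-f_n[q_n,1])/\alpha_n\to1$.

*(iii)* By (4) and (11),
$$\frac{(1-q_n)^2f_n'''(q_n)}{60\,\alpha_n}\le D(f_n,1)\le\frac{(1-q_n)^2f_n'''(1)}{30\,\alpha_n}.$$
Both third derivatives tend to $f'''(1)>0$, so Theorem 1 gives the first claim.

If $f'(1)<1$, then $\alpha_n\asymp1$ and $\epsilon_n=(1-q_n)(1-f_n[q_n,1])\asymp1-q_n$. In the critical case use
$$x-f_n(x)=(x-q_n)(r_n-x)f_n[q_n,r_n,x].$$
The last factor tends to $f''(1)/2>0$, uniformly for $x\in[q_n,1]$. Hence $\epsilon_n\asymp(1-q_n)^2$ and $\alpha_n\asymp1-q_n$.

*(iv)* The number $\delta=1-q_\epsilon$ solves $\epsilon(1-\delta)=(1-\epsilon)g(\delta)$. It is therefore a continuous, strictly increasing function of $\epsilon$ that tends to $0$ with $\epsilon$. For the law $f_\epsilon$ and $0<y<1$,
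$$\frac\delta\epsilon H(1-y)=1-\delta y-(1-\delta)\frac{g(\delta y)}{g(\delta)}.\tag{12}$$
The function $g(u)/u$ is non-decreasing, and $g(u)/u^2=f[1,1,1-u]$ is non-increasing. So $y^2\le g(\delta y)/g(\delta)\le y$, and the quantity (12) lies in $[1-y,1]$.

If $g$ is regularly varying with index $\rho$, these bounds give $\rho\in[1,2]$, and (12) tends to $1-y^\rho$. By (4) and dominated convergence, the $p$-quantile of $\epsilon T_\epsilon/\delta$ tends to $\int_0^pdy/(1-y^\rho)$. This is the stated limit.

Conversely, suppose that a non-degenerate limit exists. By Theorem 2, $H/\alpha_\epsilon\to H_\nu$ for a single law $\nu$. For each $y$, all limit points of $\delta\alpha_\epsilon/\epsilon$ then lie between $(1-y)/H_\nu(1-y)$ and $1/H_\nu(1-y)$. The ratio of these bounds tends to $1$ as $y\downarrow0$, so $\delta\alpha_\epsilon/\epsilon$ has a finite positive limit. By (12), $g(\delta y)/g(\delta)$ converges for every $y\in(0,1)$, and the limit is at least $y^2$. Hence $g$ is regularly varying [3, Theorem 1.4.1].

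*(v)* With $g$ as in (iv), we have $p_0y^2\le g(y)\le\frac12f''(1)y^2$, and $p_0>0$. Therefore
$$D(f,1-u)\asymp u\sum_{k\ge3}k^3p_k\int_0^1w(1-w)^3(1-uw)^{k-3}\,dw .$$
The integral is $\asymp(1+ku)^{-2}$. Indeed, it is at most $1$ and at most $((k-3)u)^{-2}$. For the lower bound, restrict to $w\le1/(2+2ku)$, where $1-w\ge1/2$ and $(1-uw)^{k-3}\ge1/2$. Since $k^3u/(1+ku)^2\asymp\min(k^3u,k/u)$, Theorem 1(b) finishes the proof. ∎

## References

1. A. Agresti, Bounds on the extinction time distribution of a branching process, *Adv. Appl. Probab.* 6 (1974), 322–335.
2. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
3. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
4. R. Bürger, Bounds for survival probabilities in supercritical Galton–Watson processes and applications to population genetics, *J. Math. Biol.* (2026).
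5. P. Hall and A. D. Barbour, Reversing the Berry–Esseen inequality, *Proc. Amer. Math. Soc.* 90 (1984), 107–110.
6. S. C. Harris, S. G. G. Johnston and J. C. Pardo, Behaviour near explosion in continuous-time Galton–Watson trees, arXiv:2610.01810.
7. T.-Y. Hwang and N.-S. Wang, On best fractional linear generating function bounds, *J. Appl. Probab.* 16 (1979).
8. S. Karlin and S. Tavaré, Linear birth and death processes with killing, *J. Appl. Probab.* 19 (1982), 477–487.
9. S. Sagitov, Tail generating functions for extendable branching processes, *Stochastic Process. Appl.* 127 (2017); arXiv:1511.05407.
10. S. Sagitov and C. Minuesa, Defective Galton–Watson processes, *Stoch. Models* 33 (2017), 451–472.
11. S. Sagitov and M. C. Serra, Skeletons of near-critical Bienaymé–Galton–Watson branching processes, arXiv:1304.0069.
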